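\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{assumptions}{Assumptions}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\ez}{\mathbf e_3}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}

\title{Complete Asymptotic Expansions, Valid for All Times, for the Clamped Biot-Kirchhoff-Love Poroelastic Plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

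\begin{document}
\maketitle

\begin{abstract}
We study the quasi-static Biot equations in a clamped isotropic plate of thickness $2\ep$. Marciniak-Czochra and Mikeli\'c proved that, on bounded intervals of the transversal Terzaghi time $t$, the solution converges to that of the Biot-Kirchhoff-Love equations. For a smooth edge and data which are smooth in space, we construct the asymptotic expansion to every order $N$, edge layers included, and control it for all times. For the bending part the error in the energy norm is $O(\ep^{N+1})$, uniformly on $(0,\infty)$. For the stretching part it is $O((\ep\sqrt{1+t})^{N+1})$, and a second expansion, in the longitudinal time $\ep^2t$, has the error $O((\ep+t^{-1/2})^{N+1})$. A factor $1+t$ appears if fluid is injected. The two ranges of validity overlap, so the solution is determined up to any power of $\ep$ during the whole consolidation. The loads may be applied suddenly and the constituents may be incompressible. We also identify the first corrector of the deflection, which satisfies an edge condition with memory.
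\bigskip

{\bf AMS classcode} 35B25; 35C20; 74F10; 74K20; 76S05
\end{abstract}

\section{Introduction}

A plate model replaces a thin 3D body by its midsurface. Its justification starts with a convergence theorem. It is complete when the difference between the 3D and the 2D solutions is known to every order in the thickness, both in the interior and near the edge.

For elastic plates this program has been carried out. The edge layer was described formally by Friedrichs and Dressler \cite{FD}. The Kirchhoff-Love model was justified by Morgenstern \cite{Mo} and by Ciarlet and Destuynder \cite{CD}, and error estimates are given in \cite{De}. Dauge and Gruais \cite{DG1,DG2} obtained the complete expansion for the clamped plate. Other edge conditions and anisotropic materials are treated in \cite{DGR,Na}.

Poroelastic plates were introduced by Biot \cite{Bi} and Taber \cite{Ta}. The first rigorous derivation is due to Marciniak-Czochra and Mikeli\'c \cite{MM}. They proved strong convergence of the displacement, the pressure and the stress on a bounded interval of the transversal Terzaghi time, without a rate, for loads vanishing near $t=0$. Flexural shells were then treated in \cite{MT}, and plate models were derived from the pore scale in \cite{BHVZ,Ga}. The limit system and its variants are analyzed in \cite{GW,BCST}. The longitudinal time scale leads to a different limit, obtained in thermoelasticity by Blanchard and Francfort \cite{BF}. The derivations just cited identify the leading term on one time scale. A complete expansion with memory is known for a different problem, the 2D Kelvin-Voigt strip \cite{PS}.

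We prove the poroelastic counterpart of the theorem of Dauge and Gruais, for all $0<t<\infty$. The main obstacle is that Saint-Venant's principle is not uniform in time. The clamped edge expels or absorbs fluid, and this disturbance diffuses along the plate. Its width is $\ep\sqrt{1+t}$, so it eventually fills the plate and no expansion on a single time scale can be uniform. We follow the dependence of every term on the Laplace variable, and obtain two expansions whose ranges of validity overlap.

Several tools come from the elastic theory. The matching of outer terms and edge layers through rigid motions of a half-strip is that of \cite{DG1}. The use of an equilibrated stress in the error estimate goes back to \cite{Mo}, and the subtraction of local rigid motions in the decay estimate to Toupin \cite{To}. The computation of edge conditions by reciprocity is due to Gregory and Wan \cite{GrW}.

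\section{Setting of the problem}

The plate has thickness $2H$ and a midsurface of size $L$, and $\ep=H/L$. The solid displacement $\mathbf u$ and the pore pressure $p$ satisfy
\begin{gather*}
\boldsymbol\sigma=2Ge(\mathbf u)+\Big(\frac{2\nu G}{1-2\nu}\dv\mathbf u-\alpha p\Big)\mathrm{Id},\qquad \dv\boldsymbol\sigma=0,\\
\p_t(\gamma_Gp+\alpha\dv\mathbf u)-\frac{k_0}{\mu_f}\Delta p=0 .
\end{gather*}
Here $G$ is the shear modulus, $\nu$ the drained Poisson ratio, $\alpha$ the effective stress coefficient, $\gamma_G$ the inverse of Biot's modulus, $k_0$ the permeability and $\mu_f$ the viscosity. The edge is clamped. The tractions on the faces and the fluid flux through the whole boundary are given.

The problem has two characteristic times:
\begin{enumerate}
\item the transversal Terzaghi time $T_{tr}=\mu_fH^2/(k_0G)$, needed to even out the pressure across the thickness;
\item the longitudinal Terzaghi time $T_{lg}=\mu_fL^2/(k_0G)=\ep^{-2}T_{tr}$, needed to even it out along the plate.
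\end{enumerate}
Our first expansion holds for times much shorter than $T_{lg}$, and the second for times much longer than $T_{tr}$. As for elastic plates, expansions of arbitrary order require a smooth edge and smooth data, which is more than is assumed in \cite{MM}. On the other hand we impose no compatibility conditions, at the edge or at $t=0$, and we allow $\gamma_G=0$. We make no claim about the convergence of the series.

The results are stated in Section \ref{main}. Section \ref{scaled} contains the estimates for the transformed problem, and Section \ref{strip} the analysis of the edge layer. The two expansions are constructed and justified in Sections \ref{fast} and \ref{slow}. Section \ref{first} is devoted to the first corrector. Some inequalities are proved in the Appendix.

\section{Main Results}\label{main}

\subsection{Dimensionless equations}

We use the units of \cite{MM}: lengths are measured in $L$, time in $T_{tr}$, and $\gamma=\gamma_GG$. The plate is $\omega\times(-\ep,\ep)$. Let $I=(-1,1)$, $\Omega=\omega\times I$ and $\Gamma=\p\omega\times I$. With $x=(x_1,x_2)$ and $y=x_3/\ep$, we write the dimensionless displacement, pressure and stress as
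\[
\mathbf u^\ep=\ep^2U(x,y,t),\qquad p^\ep=\ep P(x,y,t),\qquad \boldsymbol\sigma^\ep=\ep S(x,y,t).
\]
From now on $\nabla$, $\Delta$, $\dv$ and $e(\cdot)$ act in $x$ only. A prime denotes the in-plane part of a vector or a matrix, $\av{\cdot}$ the mean over $I$, and $n$ the outer normal to $\p\omega$. We set
\[
D_\ep=(\ep\nabla,\p_y),\quad e_\ep(U)=\sym D_\ep U,\quad \dv_\ep U=\tr D_\ep U,\quad Ae=2e+\frac{2\nu}{1-2\nu}(\tr e)\mathrm{Id}.
\]
The unknown $W^\ep=(U,P)$ solves
\begin{equation}\label{biot}
\begin{gathered}
S=Ae_\ep(U)-\alpha P\,\mathrm{Id},\quad \dv_\ep S=0,\quad \p_t(\gamma P+\alpha\dv_\ep U)=\dv_\ep D_\ep P\quad\text{in }\Omega,\\
\pm S\ez=(\ep F'^\pm,\ep^2F_3^\pm),\qquad \mp\p_yP=f^\pm\quad\text{for }y=\pm1,\\
U=0,\quad -\ep\p_nP=g\quad\text{on }\Gamma,\qquad \gamma P+\alpha\dv_\ep U=\zeta\quad\text{for }t=0 .
\end{gathered}
\end{equation}
The problem of \cite{MM} is the case $F^\pm=\mathcal P|_{y=\pm1}$, $f^\pm=\pm U^1$, $g=V$, $\zeta=0$. Its scaled displacement is $(\ep U',\ep^2U_3)$.

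\begin{assumptions}\label{ass}
The domain $\omega\subset\mathbb R^2$ is bounded, connected and of class $C^\infty$, and $-1<\nu<1/2$, $\alpha>0$, $\gamma\ge0$. The data $d=(F^\pm,f^\pm,g,\zeta)$ satisfy, for every $M$,
\[
\|d\|_M:=\sum_\pm\|(F^\pm,f^\pm)\|_{H^M(\omega)}+\|g\|_{H^M(\p\omega;L^2(I))}+\|\zeta\|_{H^M(\omega;L^2(I))}<\infty .
\]
Except in Corollary \ref{duhamel}, the loads are switched on at $t=0$ and then kept constant.
\end{assumptions}

Problem \eqref{biot} commutes with the reflection $y\to-y$. It splits into a \emph{stretching} problem ($U'$ and $P$ even in $y$, $U_3$ odd) and a \emph{bending} problem (the opposite parities). We write $d=d_b+d_m+d_f$. Here $d_b$ is the bending part of all the data, $d_m$ the stretching part of $(F^\pm,\zeta)$, and $d_f$ the stretching part of $(f^\pm,g)$. The last part injects fluid and can make the pressure grow linearly in $t$. We therefore set
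\[
\|d\|_{M,t}=\|d_b\|_M+\|d_m\|_M+(1+t)\|d_f\|_M .
\]
The symbol $\|\cdot\|$ is the $L^2$ norm on the domain under consideration. Constants, including those implied by $\lesssim$, depend only on $\omega,\nu,\alpha,\gamma$ and on the indices $N,k,j,\delta$ of the estimate. The same holds for $M$. Throughout, $0<\ep\le\ep_0(\omega)\le1$.

\subsection{Existence and uniqueness for the $\ep$-problem}

Let $V=\{\vp\in H^1(\Omega)^3:\vp|_\Gamma=0\}$. The following lemma is proved in the Appendix.

\begin{lemma}\label{ineq}
(i) For $\vp\in V$ we have $\|(\ep\vp',\ep^2\vp_3)\|_{H^1(\Omega)}+\ep\|D_\ep\vp\|\lesssim\|e_\ep(\vp)\|$.

(ii) For $\vp\in V$ of stretching parity we have $\|D_\ep\vp\|\lesssim\|e_\ep(\vp)\|$.

(iii) For $q\in L^2(\Omega)$ there is $\vp\in V$ with $\dv_\ep\vp=q$ and $\|D_\ep\vp\|\lesssim\|q\|$.
\end{lemma}

For $s$ in the sector $\mathcal S=\{s\ne0:|\arg s|\le3\pi/4\}$, $W=(U,P)$ and $\Phi=(\vp,q)$, define
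\begin{align*}
\cA_\ep(W,\Phi)&=\int_\Omega\big(Ae_\ep(U):e_\ep(\vp)-\alpha P\dv_\ep\vp+(\gamma P+\alpha\dv_\ep U)q+s^{-1}D_\ep P\cdot D_\ep q\big),\\
\cF_\ep(\Phi)&=\sum_\pm\int_\omega\big(\ep F'^\pm\cdot\vp'+\ep^2F_3^\pm\vp_3-s^{-1}f^\pm q\big)\big|_{y=\pm1}+\int_\Omega\zeta q-s^{-1}\ep\int_\Gamma gq .
\end{align*}
All forms are complex bilinear. Let $\mathcal C_t$ be the boundary of $\mathcal S\cap\{|s|\ge1/t\}$, oriented upwards, and let
\[
\mathcal L_t[W_s]=\frac1{2\pi i}\int_{\mathcal C_t}e^{st}\,W_s\,\frac{ds}{s}.
\]
By scaling,
\begin{equation}\label{contour}
\int_{\mathcal C_t}|e^{st}|\,|s|^{b}\,\frac{|ds|}{|s|}=C_b\,t^{-b}\qquad(b\in\mathbb R).
\end{equation}

\begin{proposition}\label{exist}
Problem \eqref{biot} has a unique weak solution with $W^\ep\in C([0,\infty);V\times L^2)$ and $P\in L^2_{loc}([0,\infty);H^1)$. It equals $\mathcal L_t[W^\ep_s]$, where $W_s^\ep\in V\times H^1(\Omega)$ solves
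\begin{equation}\label{resolv}
\cA_\ep(W_s^\ep,\Phi)=\cF_\ep(\Phi)\qquad\text{for all }\Phi\in V\times H^1(\Omega).
\end{equation}
\end{proposition}

\begin{proof}
We eliminate the displacement, as in \cite{Sh}. For $P\in L^2$, let $BP\in V$ solve $\int Ae_\ep(BP):e_\ep(\vp)=\alpha\int P\dv_\ep\vp$ for all $\vp\in V$. Let $\cM P=\gamma P+\alpha\dv_\ep BP$. Lemma \ref{ineq}(iii) gives $\|P\|\lesssim\|e_\ep(BP)\|$. Hence $\cM$ is symmetric and
\begin{equation}\label{coerc}
\|P\|^2\lesssim\gamma\|P\|^2+\int_\Omega Ae_\ep(BP):e_\ep(\overline{BP})=\int_\Omega\cM P\,\overline P\lesssim\|P\|^2 .
\end{equation}
The problem becomes $\cM\p_tP+\mathcal KP=j$, with given $P(0)\in L^2$ and $j\in(H^1)^*$, where $\mathcal K$ is the operator of the form $\int D_\ep P\cdot D_\ep q$. The operator $\cM^{-1}\mathcal K$ is self-adjoint and nonnegative for the scalar product defined by $\cM$. The spectral theorem gives all the assertions.
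\end{proof}

\subsection{Asymptotic results}

Near $\p\omega$, let $r\in[0,2r_0]$ be the distance to $\p\omega$, let $\sigma$ be the arc length, and let $\rho=r/\ep$. Let $\chi(r)$ be a smooth cut-off, equal to $1$ for $r\le r_0$ and supported in $r<2r_0$. The variables $(\rho,y)$ range over the half-strip $\Pi=(0,\infty)\times I$, with gradient $\nabla_\Pi=-n\p_\rho+\ez\p_y$. Our approximations have the form
\begin{equation}\label{sum}
W_N=\sum_{k=-2}^N\ep^k\,(U^k,P^k)(x,y)+\chi(r)\sum_{k=0}^N\ep^k\,(\Psi^k,Q^k)(\rho,\sigma,y),
\end{equation}
where
\begin{equation}\label{KL}
U^k=\big(z'^{k+1}-y\nabla z_3^{k+1},\ z_3^{k+2}\big)+v^k,\qquad z^k=z^k(x),\qquad\av{v^k}=0 .
\end{equation}
All the terms also depend on time, and $z^k,v^k,P^k$ vanish for $k<0$. We measure the error in the norm
\[
\tn{W}_t=\|e_\ep(U)\|+\|P\|+\min(1,\sqrt t)\,\|D_\ep P\| .
\]
It controls the scaled stress in $L^2(\Omega)$ and, by Lemma \ref{ineq}(i), the scaled displacement in $H^1(\Omega)$. Finally, let
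\[
\beta=\alpha\frac{1-2\nu}{1-\nu},\qquad c_0=\gamma+\frac{\alpha\beta}2 .
\]

\begin{theorem}\label{th1} ({\bf Expansion on the transversal time scale})
There are terms $z^k,v^k,P^k,\Psi^k,Q^k$, depending on $t$, independent of $\ep$ and linear in $d$, such that for every $N\ge0$
\begin{equation}\label{est1}
\tn{W^\ep(t)-W_N(t)}_t\le C\big(\ep\sqrt{1+t}\big)^{N+1}\|d\|_{M,t},\qquad 0<t\le\ep^{-2}.
\end{equation}
For some $\delta>0$ the edge layers satisfy
\[
\big\|e^{\delta\rho/\sqrt{1+t}}(\nabla_\Pi\Psi^k,Q^k)\big\|_{L^2(\p\omega\times\Pi)}\le C(1+t)^{k/2+1/4}\|d\|_{M,t}.
\]
If $d=d_b$, both estimates hold for all $t>0$ with $1+t$ replaced by $1$. In particular
\begin{equation}\label{est1b}
\sup_{t>0}\tn{W^\ep(t)-W_N(t)}_t\le C\ep^{N+1}\|d_b\|_M .
\end{equation}
The pair $(z,P)=(z^0,P^0)$ solves the Biot-Kirchhoff-Love equations
\begin{equation}\label{BKL}
\begin{gathered}
-\Delta z'-\frac{1+\nu}{1-\nu}\nabla\dv z'+\beta\nabla\av P=\frac{F'^++F'^-}2,\\
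\frac{4}{3(1-\nu)}\Delta^2z_3+\beta\Delta\int_IyP\,dy=F_3^++F_3^-+\dv(F'^+-F'^-),\\
\p_t\big(c_0P+\beta(\dv z'-y\Delta z_3)\big)=\p_y^2P,\qquad\mp\p_yP|_{y=\pm1}=f^\pm,
\end{gathered}
\end{equation}
with $z=0$ and $\p_nz_3=0$ on $\p\omega$, and $c_0P+\beta(\dv z'-y\Delta z_3)=\zeta$ at $t=0$.
\end{theorem}

\begin{proof}
Apply $\mathcal L_t$ to Propositions \ref{fastterms} and \ref{fasterr}, and use \eqref{contour}. On $\mathcal C_t$ the parameters \eqref{param} satisfy $a^{-1}\le1+|s|^{1/2}$ and $\kappa\ge\min(1,t^{-1/2})$, and $\kappa=1$ in bending. Equations \eqref{BKL} are \eqref{mass}--\eqref{2D} for $k=0$.
\end{proof}

\begin{theorem}\label{th2} ({\bf Expansion on the longitudinal time scale})
Let $d=d_m+d_f$. There is a second family of terms, depending on $\tau=\ep^2t$, independent of $\ep$ and linear in the data, whose edge layers decay like $e^{-\delta\rho}$ and which has the following property. Let $\widetilde W_N$ be the sum \eqref{sum} of these terms for the data $d_m+\ep^{-2}d_f$. Then for every $N\ge0$
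\begin{equation}\label{est2}
\tn{W^\ep(t)-\widetilde W_N(\ep^2t)}_t\le C\big(\ep+t^{-1/2}\big)^{N+1}\|d\|_{M,t},\qquad t\ge1 .
\end{equation}
For $d=d_m$ the leading outer pressure is a function $m^0(x,\tau)$. The pair $(z'^0,m^0)$ solves the first equation of \eqref{BKL}, with $m^0$ in place of $\av P$, together with
\begin{equation}\label{long}
\p_\tau(c_0m^0+\beta\dv z'^0)=\Delta m^0,\qquad (c_0m^0+\beta\dv z'^0)|_{\tau=0}=\av\zeta ,
\end{equation}
and $z'^0=0$, $\p_nm^0=0$ on $\p\omega$.
\end{theorem}

\begin{proof}
Apply $\mathcal L_t$ to Proposition \ref{slowerr} and use \eqref{contour}. For $s=\ep^2\lambda$ we have $e^{st}ds/s=e^{\lambda\tau}d\lambda/\lambda$, so the terms of Proposition \ref{slowterms} become functions of $\tau$. Equation \eqref{long} is \eqref{mean} for $k=0$.
\end{proof}

\begin{corollary}\label{all} ({\bf Approximation to every order, for all times})
Let $W_N^*(t)=W_N(t)$ for $t\le1/\ep$. For $t>1/\ep$, let $W^*_N(t)$ be the sum of $W_N(t)$ for the data $d_b$ and of $\widetilde W_N(\ep^2t)$ for the remaining data. Then
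\[
\tn{W^\ep(t)-W^*_N(t)}_t\le C\ep^{(N+1)/2}\|d\|_{M,t}\qquad\text{for all }t>0 .
\]
\end{corollary}

\begin{proof}
Use \eqref{est1} for $t\le1/\ep$, and \eqref{est1b}, \eqref{est2} for $t>1/\ep$.
\end{proof}

\begin{corollary}\label{duhamel} ({\bf Time-dependent loads})
Let $F^\pm,f^\pm,g$ be Lipschitz on $[0,T]$ with respect to every norm $\|\cdot\|_M$. Then there are terms, with $(z^0,P^0)$ solving \eqref{BKL}, such that
\[
\sup_{0<t\le T}\tn{W^\ep(t)-W_N(t)}_t=O(\ep^{N+1})\qquad\text{for every }N\ge 0.
\]
If the data vanish at $t=0$, the weight $\min(1,\sqrt t)$ can be omitted.
\end{corollary}

\begin{proof}
By Duhamel's formula, $W^\ep(t)=W^\ep(t;d(0))+\int_0^tW^\ep(t-t';\p_td(t'))\,dt'$, where $\p_td$ has no $\zeta$ component. Define the terms by the same formula. Then use \eqref{est1} and the integrability of $(t-t')^{-1/2}$.
\end{proof}

\begin{remark}
For a smooth edge and smooth data, the case $N=0$ contains Theorems 1 and 2 of \cite{MM}, since the layers have $L^2(\Omega)$ norms $O(\ep^{1/2})$. It also gives the size of the error in those theorems. If $e^0$ is the limit strain (see \eqref{strain}), then
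\[
\|e_\ep(U)-e^0\|^2+\|P-P^0\|^2=\ep\,\|(\sym\nabla_\Pi\Psi^0,Q^0)\|^2_{L^2(\p\omega\times\Pi)}+O(\ep^{3/2}).
\]
\end{remark}

\begin{remark}
The range $t\ll\ep^{-2}$ in which \eqref{est1} is small cannot be enlarged. For $d=d_m$, the mean $\av{P^0}$ does not depend on $t$ and equals $m^0(0)$. By Theorem \ref{th2}, $P(\tau/\ep^2)\to m^0(\tau)$. The energy of the homogeneous problem associated with \eqref{long} decreases strictly unless $m^0$ is constant in $x$. Outside this case, $m^0(\tau)\neq\av{P^0}$ for every $\tau>0$.
\end{remark}

\begin{theorem}\label{th3} ({\bf The edge condition with memory})
With the terms of Theorem \ref{th1}, the mean deflection satisfies
\begin{equation}\label{est3}
\sup_{t>0}\big\|\av{u_3^\ep}-z_3^0-\ep z_3^1\big\|_{L^2(\omega)}\le C\ep^2\|d_b\|_M .
\end{equation}
Suppose that the bending parts of $f^\pm,g,\zeta$ vanish at the edge, as they do in \cite{MM}. Then the Laplace transforms in time satisfy
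\begin{equation}\label{hinge}
\Delta^2\hat z_3^1=0\ \text{ in }\omega,\qquad \hat z_3^1=0,\quad\p_n\hat z_3^1=\ell(s)\,\Delta\hat z_3^0\ \text{ on }\p\omega .
\end{equation}
The function $\ell$, given by \eqref{ell}, is bounded in $\mathcal S$ and depends only on $\nu,\alpha,\gamma$. It is positive for every $s>0$. If $\nu\ge0$, then $\lim_{s\to0+}\ell(s)<\liminf_{s\to+\infty}\ell(s)$.
\end{theorem}

\begin{proof}
The stretching part does not contribute to $\av{u_3^\ep}=\ep^2\av{U_3}$. Hence \eqref{est3} follows from \eqref{est1b} with $N=1$, Lemma \ref{ineq}(i) and Proposition \ref{fastterms}. The remaining assertions are proved in Section \ref{first}.
\end{proof}

\begin{remark}
To first order, \eqref{hinge} says that the plate is clamped at the distance $\ep\ell(s)$ inside its edge. For elastic plates the corresponding coefficient is a constant \cite{DG2,DGR,Na}. For $\nu\ge0$ it is not constant here, so the rotation at the edge depends on the history of the curvature.
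\end{remark}

\section{The scaled problem in the Laplace variable}\label{scaled}

From now on $s\in\mathcal S$ and the parity, stretching or bending, is fixed. All unknowns and test functions have this parity. We write $\|d\|_{M,s}$ for $\|d\|_{M,t}$ with $t=1/|s|$, and introduce
\begin{equation}\label{param}
(\kappa,a,a')=\begin{cases}(1,\ |s|^{-1/2},\ |s|^{-1/2}),&|s|\ge1,\\ (|s|^{1/2},\ |s|^{-1/2},\ |s|^{-1/2}),&|s|\le1,\ \text{stretching},\\ (1,\ 1,\ |s|^{-1}),&|s|\le1,\ \text{bending}.\end{cases}
\end{equation}
The number $\kappa$ will be the decay rate of the edge layers, up to a constant. In all three cases
\begin{equation}\label{key}
aa'=|s|^{-1},\qquad\kappa a\le1,\qquad\kappa a'\|q\|_{L^2(I)}\lesssim\|q\|_{L^2(I)}+a'\|\p_yq\|_{L^2(I)} .
\end{equation}
In the third case the last inequality is Poincar\'e's inequality for odd functions. We use the norms
\[
\|W\|_X=\|e_\ep(U)\|+\|P\|+a\|D_\ep P\|,\qquad\|\Phi\|_Y=\|e_\ep(\vp)\|+\|q\|+a'\|D_\ep q\| .
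\]

\begin{lemma}\label{stab}
For every bounded linear functional $G$, the problem $\cA_\ep(W,\cdot)=G$ has a unique solution in $V\times H^1(\Omega)$, and $\|W\|_X\lesssim\|G\|_{Y^*}$.
\end{lemma}

\begin{proof}
Eliminating $U$ gives $\int\cM P\,q+s^{-1}\int D_\ep P\cdot D_\ep q=G_1(q)$, where $|G_1(q)|\lesssim\|G\|_{Y^*}(\|q\|+a'\|D_\ep q\|)$. A sum of numbers lying in a sector of opening $3\pi/4$ has a modulus comparable to the sum of their moduli. By \eqref{coerc}, the form is therefore coercive after multiplication by a unimodular constant. The choice $q=\overline P$ gives
\[
\|P\|^2+aa'\|D_\ep P\|^2\lesssim\|G\|_{Y^*}\big(\|P\|+a'\|D_\ep P\|\big).
\]
If $a=a'$, this is the required bound for $P$. In the third case of \eqref{param} we have $\|P\|\lesssim\|D_\ep P\|\le a'\|D_\ep P\|$, so $\|D_\ep P\|\lesssim\|G\|_{Y^*}$. The bound for $U$ follows from the elasticity equation.
\end{proof}

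The same proof applies to the form $\int_I(c_0Pq+s^{-1}\p_yP\,\p_yq)$. It also applies to the half-strip form $\cB$, obtained from $\cA_\ep$ by replacing $\Omega$, $D_\ep$, $e_\ep$ and $\dv_\ep$ by $\Pi$, $\nabla_\Pi$, $e_\Pi=\sym\nabla_\Pi$ and $\dv_\Pi=\tr\nabla_\Pi$. Its energy space is
\[
\mathcal H=\{(\vp,q):\ \vp\in H^1_{loc}(\overline\Pi)^3,\ \vp(0,\cdot)=0,\ e_\Pi(\vp)\in L^2(\Pi),\ q\in H^1(\Pi)\},
\]
and the half-strip version of Lemma \ref{ineq}(iii) is also proved in the Appendix.

For $W=(\Psi,Q)$ and $\Phi=(\vp,q)$ on $\Pi$, and $0<\delta\le1$, let
\[
|W|_\delta=\big\|e^{\delta\kappa\rho}(\kappa\Psi,\nabla_\Pi\Psi,Q,a\nabla_\Pi Q)\big\|,\qquad|\Phi|'_\delta=\big\|e^{-\delta\kappa\rho}(\kappa\vp,\nabla_\Pi\vp,q,a'\nabla_\Pi q)\big\| .
\]

\begin{lemma}\label{edge}
Let $W(\rho,\sigma,y)$ be smooth in $\sigma$, let $\Phi\in V\times H^1(\Omega)$, $J\ge1$ and $\delta<\delta'$. Then
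\[
\cA_\ep(W,\chi\Phi)=\ep\int_{\p\omega}\Big(\sum_{j<J}\ep^j\cB^j(W,\chi\Phi)+\ep^J\cB^J_\ep(W,\chi\Phi)\Big)d\sigma .
\]
The forms $\cB^j$ do not depend on $\ep$, and $\cB^0=\cB$. The form $\cB^j$ contains no $\sigma$-derivative of the test function and at most $\min(j,2)$ $\sigma$-derivatives of $W$. It satisfies
\begin{equation}\label{Bj}
|\cB^j(W,\Phi)|\lesssim\kappa^{-j}\sum_{i\le2}|\p_\sigma^iW|_{\delta'}\,|\Phi|'_\delta .
\end{equation}
If $\ep\le\kappa$, the remainder $\cB^j_\ep$ obeys the same bound, and
\begin{gather}
\Big(\ep\int_{\p\omega}(|\chi\Phi|'_\delta)^2d\sigma\Big)^{1/2}\lesssim\|D_\ep\vp\|+\|\Phi\|_Y,\label{test}\\
|\cA_\ep(\chi W,\Phi)-\cA_\ep(W,\chi\Phi)|\lesssim e^{-(\delta'-\delta)\kappa r_0/\ep}\Big(\ep\sum_{i\le1}\int_{\p\omega}|\p_\sigma^iW|_{\delta'}^2d\sigma\Big)^{1/2}\big(\|D_\ep\vp\|+\|\Phi\|_Y\big).\label{comm}
\end{gather}
\end{lemma}

\begin{proof}
Let $K(\sigma)$ be the curvature and $n^\perp$ the unit tangent of $\p\omega$. On Cartesian components,
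\[
D_\ep=\nabla_\Pi+\ep(1-\ep\rho K)^{-1}n^\perp\p_\sigma,\qquad dx=\ep(1-\ep\rho K)\,d\rho\,d\sigma .
\]
Insert these formulas in $\cA_\ep$, expand $(1-\ep\rho K)^{-1}$ by Taylor's formula, and integrate by parts in $\sigma$. Each factor $\ep$ comes either with a factor $\rho$ or with the replacement of one $\nabla_\Pi$ by $\p_\sigma$.

A factor $\rho$ costs $\kappa^{-1}$, since powers of $\kappa\rho$ are absorbed by $e^{-(\delta'-\delta)\kappa\rho}$. After a replacement, the function concerned is estimated without its gradient $\nabla_\Pi$. This costs $\kappa^{-1}$, by the definition of the norms for $\Psi,\vp$ and by \eqref{key} for $Q,q$. This proves \eqref{Bj}. In the remainder, $(1-\ep\rho K)^{-1}$ is bounded and every additional factor costs $\ep/\kappa\le1$.

Since $\vp=0$ for $\rho=0$, on every normal segment we have $\kappa\|e^{-\delta\kappa\rho}\vp\|\le\delta^{-1}\|\p_\rho\vp\|$. Together with \eqref{key} and $|\p_\rho\chi|\lesssim\ep\le\kappa$, this gives \eqref{test}. Each term on the left of \eqref{comm} contains the factor $\p_\rho\chi$, which is supported in $\rho\ge r_0/\ep$. The same inequalities then give \eqref{comm}.
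\end{proof}

\section{The problem on the half-strip}\label{strip}

In the frame $(-n,n^\perp,\ez)$ the form $\cB$ does not depend on $\sigma$. The kernel of $e_\Pi$ is the space $\mathcal R$ of rigid motions
\[
R=b-\vartheta\,(y\,n+\rho\,\ez),\qquad b\in\mathbb C^3,\ \vartheta\in\mathbb C .
\]
In the stretching parity only the constant in-plane vectors remain. Let $\Pi_j=(j,j+1)\times I$, and let $R_j\vp$ be the $L^2(\Pi_j)$ projection of $\vp$ onto $\mathcal R$. We shall use the trace inequality
\begin{equation}\label{trace}
\|u(0,\cdot)\|_{L^2(I)}\lesssim\kappa^{-1/2}\|e^{-\delta\kappa\rho}(\kappa u,\p_\rho u)\| .
\end{equation}

\begin{lemma}\label{wkorn}
Let $0<\kappa\le1$ in stretching and $\kappa=1$ in bending.

(i) If $\vp(0,\cdot)=0$, then $\|e^{-\delta\kappa\rho}(\kappa\vp,\nabla_\Pi\vp)\|\lesssim\|e^{-\delta\kappa\rho}e_\Pi(\vp)\|$.

(ii) If $e^{\delta\kappa\rho}e_\Pi(\vp)\in L^2$, there is a unique $R\in\mathcal R$ with
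\[
\|e^{\delta\kappa\rho}(\kappa(\vp-R),\nabla_\Pi(\vp-R))\|\lesssim\|e^{\delta\kappa\rho}e_\Pi(\vp)\| .
\]
\end{lemma}

\begin{proof}
Let $e_j=\|e_\Pi(\vp)\|_{L^2(\Pi_j)}$. Korn's inequality gives $\|\vp-R_j\vp\|_{H^1(\Pi_j)}\lesssim e_j$. A rigid motion is determined by its trace on a vertical segment. Comparing the traces on $\rho=j+1$, we find
\[
\|R_{j+1}\vp-R_j\vp\|_{H^1(\Pi_i)}\lesssim(1+|i-j|)(e_j+e_{j+1}).
\]
In stretching the $R_j\vp$ are constant, so their gradients vanish and the factor $1+|i-j|$ is absent. In case (i) we also have $\|R_0\vp\|_{H^1(\Pi_0)}\lesssim e_0$, and we sum the differences over $j<i$. In case (ii) we set $R=\lim R_j\vp$ and sum over $j\ge i$. Young's inequality for sequences concludes the proof, because $\sum_{l\ge0}e^{-\delta\kappa l}\lesssim\kappa^{-1}$ and $\sum_{l\ge0}(1+l)e^{-\delta l}\lesssim1$.
\end{proof}

\begin{proposition}\label{sv}
There is $\delta_0>0$, independent of $s$, such that the following holds for $0<\delta<\delta_0$.

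(i) Let $u\in H^1(I)^3$, and let $G$ be a functional with $|G(\Phi)|\le N_G|\Phi|'_\delta$. There is a unique pair $W=(\Psi,Q)$, $R\in\mathcal R$, such that $|W|_\delta<\infty$ and
\[
\cB(W,\Phi)=G(\Phi)\quad(\Phi\in\mathcal H),\qquad(\Psi+R)(0,\cdot)=u .
\]
It satisfies $|W|_\delta+\kappa^{1/2}(|b|+|\vartheta|)\lesssim N_G+\|u\|_{H^1(I)}$.

(ii) The same holds, with $\kappa=1$ in both parities, for the purely elastic form obtained by omitting $Q$ and $q$.

(iii) If $|G(q)|\le N_G\|e^{-\delta\rho}(q,\nabla_\Pi q)\|$ and $G(1)=0$, there is a unique $Q$ such that $\int_\Pi\nabla_\Pi Q\cdot\nabla_\Pi q=G(q)$ for all $q\in H^1(\Pi)$ and $\|e^{\delta\rho}(Q,\nabla_\Pi Q)\|\lesssim N_G$.
\end{proposition}

\begin{proof}
(i) Subtracting a lifting of $u$ supported in $\rho\le1$, we may assume $u=0$. By Lemma \ref{wkorn}(i), $G$ is bounded on $\mathcal H$. Lemma \ref{stab} for $\cB$ gives a unique solution $W_1=(\Psi_1,Q)\in\mathcal H$. Uniqueness in (i) follows, because any solution gives the element $(\Psi+R,Q)$ of $\mathcal H$.

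To prove decay, fix $\Lambda>1$. Let $w_j=\min(e^{\delta\kappa j},\Lambda)$ and $\chi_j(\rho)=\min(1,(\rho-j)_+)$. Define
\[
w=1+\sum_{j\ge0}(w_{j+1}-w_j)\chi_j,\qquad \mathcal T(\vp,q)=\Big(\vp+\sum_{j\ge0}(w_{j+1}-w_j)\chi_j\,(\vp-R_j\vp),\ wq\Big).
\]
The sums are finite, $\mathcal T$ maps $\mathcal H$ to itself, and $|w'|\le C\delta\kappa w$. The strain of the first component of $\mathcal T(\vp,q)$ is $w\,e_\Pi(\vp)+r_\vp$. On $\Pi_j$ the term $r_\vp$ equals $-(w_{j+1}-w_j)\sym((\vp-R_j\vp)\otimes n)$, so
\[
\|r_\vp\|_{L^2(\Pi_j)}\le C\delta\kappa\,w_j\|e_\Pi(\vp)\|_{L^2(\Pi_j)} .
\]
In this paragraph the constants $C$ do not depend on $\delta$ or $\Lambda$. Let $\mathcal N=\|w(e_\Pi(\Psi_1),Q,a\nabla_\Pi Q)\|$. In the difference $\cB(\mathcal TW_1,\Phi)-\cB(W_1,\mathcal T\Phi)$ only the terms containing $r_{\Psi_1}$, $r_\vp$ or $w'$ survive. The last ones are $s^{-1}\int w'(Q\,\p_\rho q-q\,\p_\rho Q)$. By \eqref{key},
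\[
|\cB(\mathcal TW_1,\Phi)-\cB(W_1,\mathcal T\Phi)|\le C\delta\,\mathcal N\|\Phi\|_Y,\qquad \mathcal N\le C\|\mathcal TW_1\|_X+C\delta\,\mathcal N .
\]

Lemma \ref{wkorn}(i) and \eqref{key} give $|G(\mathcal T\Phi)|\le C_\delta N_G\|\Phi\|_Y$. Applying Lemma \ref{stab} to $\mathcal TW_1$, we obtain $\mathcal N\le C_\delta N_G+C\delta\,\mathcal N$. For $\delta<\delta_0$ we absorb the last term and let $\Lambda\to\infty$. Lemma \ref{wkorn}(ii) then gives $R$ such that $W=(\Psi_1-R,Q)$ satisfies the required bound. The bound on $R$ follows from \eqref{trace}.

For (ii), omit the pressure in this proof. For (iii), repeat it for a scalar function, with constants in place of rigid motions. Since $G(1)=0$, the problem is coercive on the space $\{\nabla_\Pi q\in L^2\}$ modulo constants, and $|G(q)|\lesssim N_G\|e^{-\delta\rho}\nabla_\Pi q\|$.
\end{proof}

By truncation, these equations extend to test functions of polynomial growth. The solution operators do not depend on $\sigma$ in the frame $(-n,n^\perp,\ez)$. Hence the estimates also hold in every norm $H^j(\p\omega)$.

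\section{Expansion on the transversal time scale}\label{fast}

\subsection{Equations for the terms}

Let $E(z)=e(z')-y\nabla^2z_3$, regarded as a $3\times3$ matrix with zero third row and column. By \eqref{KL}, the strain of $\sum\ep^kU^k$ is $\sum_{k\ge0}\ep^ke^k$, where
\begin{equation}\label{strain}
e^k=\sym(\p_yU^k\otimes\ez+\nabla U^{k-1})=E(z^k)+\sym(\p_yv^k\otimes\ez+\nabla v^{k-1}).
\end{equation}
Let $S^k=Ae^k-\alpha P^k\mathrm{Id}$ and $Z^k=\gamma P^k+\alpha\tr e^k-1_{k=0}\zeta$. We require the outer terms to satisfy
\begin{gather}
\p_yS^k_{i3}+\sum_{j\le2}\p_jS^{k-1}_{ij}=0\quad(1\le i\le3),\qquad\pm S^k\ez|_{y=\pm1}=(1_{k=1}F'^\pm,1_{k=2}F_3^\pm),\label{equil}\\
Z^k=s^{-1}(\p_y^2P^k+\Delta P^{k-2}),\qquad\mp\p_yP^k|_{y=\pm1}=1_{k=0}f^\pm .\label{mass}
\end{gather}
Integration of \eqref{equil} from $y=-1$ determines $S^k\ez$ from $S^{k-1}$. In particular $S^0\ez=0$ and $S^1_{33}=0$. The constitutive law can be rewritten as $2e^k_{j3}=S^k_{j3}$ for $j=1,2$, together with
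\begin{equation}\label{const}
\begin{aligned}
e^k_{33}&=\frac\beta2P^k-\frac\nu{1-\nu}\tr e'^k+\frac{1-2\nu}{2(1-\nu)}S^k_{33},\\
S'^k&=2e'^k+\Big(\frac{2\nu}{1-\nu}\tr e'^k-\beta P^k+\frac{\nu}{1-\nu}S^k_{33}\Big)\mathrm{Id},\\
Z^k&=c_0P^k+\beta\tr e'^k+\frac\beta2S^k_{33}-1_{k=0}\zeta ,
\end{aligned}
\end{equation}
where $e'^k=E(z^k)+e(v'^{k-1})$. The conditions at $y=1$ for $S^{k+1}_{j3}$, $j=1,2$, and for $S^{k+2}_{33}$ are equivalent to
\begin{equation}\label{2D}
\begin{aligned}
-\dv\int_IS'^k\,dy&=1_{k=0}(F'^++F'^-),\\
-\dv\dv\int_IyS'^k\,dy&=1_{k=0}\big(F_3^++F_3^-+\dv(F'^+-F'^-)\big).
\end{aligned}
\end{equation}
For the second equation, integrate $\int_IS^{k+1}_{j3}dy$ by parts in $y$.

We require the edge layers $W^k=(\Psi^k,Q^k)$ to satisfy, for every $\sigma$ and all $\Phi\in\mathcal H$,
\begin{gather}
\sum_{j=0}^k\cB^j(W^{k-j},\Phi)+s^{-1}\int_I(\p_nP^{k-1}+1_{k=0}\,g)\,q(0,y)\,dy=0,\label{layer}\\
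\Psi^k|_{\rho=0}+U^k|_\Gamma=0 .\label{match}
\end{gather}
We also require $U^{-2}=U^{-1}=0$ on $\Gamma$. This means that $z^0=0$, $\p_nz_3^0=0$ and $z_3^1=0$ on $\p\omega$. By \eqref{KL}, condition \eqref{match} reads
\begin{equation}\label{match2}
(\Psi^k+R^k)(0,\cdot)=-v^k+y\,(\p_\sigma z_3^{k+1})\,n^\perp,
\end{equation}
where $R^k$ is the rigid motion with $b=(z'^{k+1},z_3^{k+2})$ and $\vartheta=\p_nz_3^{k+1}$.

\begin{proposition}\label{fastterms}
Equations \eqref{equil}--\eqref{match2} have a solution, linear in $d$ and holomorphic in $s$, such that for all $k,j\ge0$ and $\delta<\delta_0$
\begin{gather*}
\|z^k\|_{H^j(\omega)}+\|(v^k,\p_yv^k,S^k,P^k,a\p_yP^k)\|_{H^j(\omega;L^2(I))}\lesssim\kappa^{-k}\|d\|_{M,s},\\
\Big(\int_{\p\omega}|\p_\sigma^jW^k|_\delta^2\,d\sigma\Big)^{1/2}\lesssim\kappa^{-k-1/2}\|d\|_{M,s}.
\end{gather*}
\end{proposition}

\begin{proof}
We use induction on $k$ and omit the factor $\|d\|_{M,s}$. All bounds are understood for every derivative in $x$ or $\sigma$. Suppose that the terms of index less than $k$ are known. Suppose also that $z^k$, $\p_nz_3^k$ and $z_3^{k+1}$ are known on $\p\omega$ and are $O(\kappa^{-k})$. The deflections $z_3^j$ are nonzero only in bending, where $\kappa=1$.

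\emph{Step 1: the pressure.} The vector $S^k\ez$ is known. By \eqref{const}, equation \eqref{mass} is a Neumann problem for $c_0-s^{-1}\p_y^2$. Its solution is
\begin{equation}\label{cell}
P^k=-\frac\beta{c_0}\dv z'^k+\frac\beta{c_0}\Theta_s(y)\Delta z_3^k+P^k_*,\qquad\Theta_s(y)=y-\frac{\sinh(\mu y)}{\mu\cosh\mu},\quad\mu=\sqrt{c_0s},
\end{equation}
where $P_*^k$ is determined by the known terms. By \eqref{key},
\[
|s|^{-1}\big(\|q\|_{L^2(I)}+|q(\pm1)|\big)\lesssim\kappa^{-2}\big(\|q\|_{L^2(I)}+a'\|\p_yq\|_{L^2(I)}\big).
\]
So the source $s^{-1}\Delta P^{k-2}$ is $O(\kappa^{-k})$ in the dual norm, and the fluxes $s^{-1}f^\pm$ are controlled by $\|d\|_{M,s}$. The one-dimensional version of Lemma \ref{stab} shows that $(P^k_*,a\p_yP^k_*)=O(\kappa^{-k})$. In bending it also shows that $(\Theta_s,a\p_y\Theta_s)$ is bounded in $L^2(I)$.

\emph{Step 2: the plate equations.} Inserting \eqref{const} and \eqref{cell} in \eqref{2D} gives
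\[
-\Delta z'^k-\Big(\frac{1+\nu}{1-\nu}+\frac{\beta^2}{c_0}\Big)\nabla\dv z'^k=O(\kappa^{-k}),\qquad \mathsf D(s)\Delta^2z_3^k=O(\kappa^{-k}),
\]
with known right-hand sides and
\begin{equation}\label{Ds}
\mathsf D(s)=\frac4{3(1-\nu)}+\frac{\beta^2}{c_0}\int_Iy\,\Theta_s\,dy=\frac4{3(1-\nu)}+\frac{\beta^2}{c_0}\sum_l\frac{c_0s}{c_0s+\mu_l}\,y_l^2 .
\end{equation}
Here $\mu_l>0$ are the Neumann eigenvalues of $-\p_y^2$, and $y_l$ are the Fourier coefficients of $y$. Every summand has its argument between $0$ and $\arg s$. Hence $1\lesssim|\mathsf D(s)|\lesssim1$ in $\mathcal S$. The Dirichlet data are known, so elliptic regularity gives $z^k=O(\kappa^{-k})$. Then \eqref{cell}, \eqref{const} and \eqref{strain} determine $P^k$, $S^k$ and $v^k$, with the same bound.

\emph{Step 3: the layer.} We solve \eqref{layer}, \eqref{match2} by Proposition \ref{sv}(i). By \eqref{Bj}, used with some $\delta'\in(\delta,\delta_0)$, the terms with $j\ge1$ in \eqref{layer} are $O(\kappa^{-k-1/2})|\Phi|'_\delta$. By \eqref{key} and \eqref{trace},
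\begin{equation}\label{neum}
|s|^{-1}\|q(0,\cdot)\|_{L^2(I)}\lesssim\kappa^{-3/2}|\Phi|'_\delta .
\end{equation}
So the boundary term in \eqref{layer} has the same bound. The right-hand side of \eqref{match2} is known and is $O(\kappa^{-k})$ in $H^1(I)$. We obtain $W^k=O(\kappa^{-k-1/2})$ and $R^k=O(\kappa^{-k-1})$. The rigid motion $R^k$ supplies the boundary values needed at the next step.

Each step inverts a holomorphic family of invertible operators, so the terms are holomorphic in $s$.
\end{proof}

\subsection{The error estimate}

\begin{proposition}\label{fasterr}
If $\ep\le\kappa$, the sum \eqref{sum} of these terms satisfies
\[
\|W_s^\ep-W_N\|_X\lesssim(\ep/\kappa)^{N+1}\|d\|_{M,s}.
\]
\end{proposition}

\begin{proof}
We omit the factor $\|d\|_{M,s}$. By \eqref{match}, $W_N\in V\times H^1(\Omega)$. We estimate $\cA_\ep(W_N,\Phi)-\cF_\ep(\Phi)$.

The stress of the outer sum is $\sum_{k\le N}\ep^kS^k+\ep^{N+1}A\sym\nabla U^N$. Let $S^{eq}$ be the series $\sum\ep^kS^k$, truncated at order $N$ in the in-plane entries, at order $N+1$ in the entries $j3$ and $3j$ ($j=1,2$), and at order $N+2$ in the entry $33$. By \eqref{equil}, $\dv_\ep S^{eq}=0$ and $S^{eq}$ satisfies the traction conditions exactly. Hence
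\[
\int_\Omega S^{eq}:e_\ep(\vp)=\cF_\ep(\vp,0).
\]
The two stresses differ by $O((\ep/\kappa)^{N+1})$ in $L^2(\Omega)$.

In the mass equation we integrate by parts in $x$ and use \eqref{mass}. The outer sum leaves the residual
\[
\alpha\ep^{N+1}\int_\Omega q\dv U'^N-s^{-1}\sum_{k=N-1}^N\ep^{k+2}\int_\Omega q\,\Delta P^k+s^{-1}\ep\int_\Gamma\Big(g+\sum_{k=0}^N\ep^{k+1}\p_nP^k\Big)q .
\]
By \eqref{key}, the first two terms are $O((\ep/\kappa)^{N+1})\|\Phi\|_Y$.

We apply Lemma \ref{edge} to each layer $W^k$, with $J=N+1-k$. By \eqref{layer}, the resulting sums cancel the above integral over $\Gamma$, except for the term containing $\p_nP^N$. By \eqref{Bj} and \eqref{neum}, this term and the remainders $\cB^J_\ep$ are bounded by
\[
\ep^{N+2}\int_{\p\omega}\kappa^{-N-3/2}|\chi\Phi|'_\delta\,d\sigma\lesssim(\ep/\kappa)^{N+3/2}\big(\|D_\ep\vp\|+\|\Phi\|_Y\big),
\]
where we used \eqref{test}. The commutators \eqref{comm} are smaller than any power of $\ep/\kappa$.

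In stretching, $\|D_\ep\vp\|\lesssim\|\Phi\|_Y$ by Lemma \ref{ineq}(ii), and Lemma \ref{stab} concludes the proof. In bending, $\kappa=1$ and $\|D_\ep\vp\|\lesssim\ep^{-1}\|\Phi\|_Y$, which gives the error $O(\ep^{N+1/2})$. We apply this bound with $N+1$ in place of $N$. Proposition \ref{fastterms} gives $\|W_{N+1}-W_N\|_X\lesssim\ep^{N+1}$, and the result follows.
\end{proof}

\section{Expansion on the longitudinal time scale}\label{slow}

In this section the parity is that of stretching. We set
\[
s=\ep^2\lambda,\qquad h=\min(1,|\lambda|^{-1/2}),\qquad\eta=\ep/h=\max(\ep,|s|^{1/2}).
\]
We regard $F^\pm$, $\zeta$, $\tilde f=f^\pm/s$ and $\tilde g=g/s$ as the given data. Their norms are bounded by $\|d\|_{M,s}$, and we again omit this factor. Since $(\tilde f,\tilde g)=\ep^{-2}\lambda^{-1}(f^\pm,g)$, this accounts for the data $\ep^{-2}d_f$ in Theorem \ref{th2}.

A function on $\omega$ or $\p\omega$, with values in a Hilbert space, is said to be \emph{of order $\mu$} if its $H^j$ norm is $O(h^{-\mu-j})$ for every integer $j\ge0$. By interpolation the same bound then holds for real $j\ge0$. A derivative raises the order by $1$, and multiplication by $\lambda$ raises it by $2$. Taking the trace raises it by $1/2$, because
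\begin{equation}\label{trh}
\|u\|_{L^2(\p\omega)}\lesssim h^{-1/2}(\|u\|+h\|\nabla u\|).
\end{equation}

\subsection{Equations for the terms}

We keep \eqref{KL}, \eqref{strain}, \eqref{equil}, \eqref{const} and the first equation of \eqref{2D}. Now $z_3^k=0$, and we write $z^k$ for $z'^k$. The pressures are sought in the form
\[
P^k=m^k(x)+\lambda\psi^k,\quad\av{\psi^k}=0,\quad\psi^0=\psi^1=0,\qquad Q^k=\lambda\Xi^k .
\]
The mass equation of order $k$ is $Z^k=\lambda^{-1}\Delta P^k+\p_y^2\psi^{k+2}$, with $\mp\p_y\psi^{k+2}=1_{k=0}\tilde f$ for $y=\pm1$. Its mean and its fluctuation are
\begin{gather}
\av{Z^k}+1_{k=0}\tilde f=\lambda^{-1}\Delta m^k,\label{mean}\\
\p_y^2\psi^{k+2}=Z^k-\av{Z^k}-1_{k=0}\tilde f-\Delta\psi^k .\label{fluct}
\end{gather}
Write the forms of Lemma \ref{edge} as $\cB^j(W,(0,q))=\mathcal Z^j(W,q)+s^{-1}\mathcal D^j(Q,q)$. The forms $\mathcal Z^j$, $\mathcal D^j$ and $\cB^j(\cdot,(\vp,0))$ do not depend on $s$. The proof of Lemma \ref{edge} bounds them in $H^1$ norms with the weights $e^{\delta'\rho}$ and $e^{-\delta\rho}$. We require the layers $W^k=(\Psi^k,\lambda\Xi^k)$ to satisfy
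\begin{gather}
\sum_{j=0}^k\cB^j(W^{k-j},(\vp,0))=0,\qquad\Psi^k(0,\cdot)+(z^{k+1},0)=-v^k,\label{slayer1}\\
\sum_{j=0}^k\mathcal D^j(\Xi^{k-j},q)+\sum_{j=0}^{k-2}\mathcal Z^j(W^{k-2-j},q)+\int_I\big(\lambda^{-1}\p_nP^{k-1}+1_{k=2}\,\tilde g\big)q(0,y)\,dy=0,\label{slayer2}
\end{gather}
and we impose $z^0=0$ on $\p\omega$.

\begin{proposition}\label{slowterms}
These equations have a solution, linear in the data and holomorphic in $\lambda$, with the following orders.
\begin{itemize}
\item The functions $z^k$, $\nabla z^k$ and $m^k$ are of order $k$. So are $v^k$, $\p_yv^k$ and $S^k$, with values in $L^2(I)$.
\item The function $\psi^k$ is of order $k-2$, with values in $H^1(I)$.
\item For $\delta<\delta_0$, the layers $e^{\delta\rho}\Psi^k$ and $e^{\delta\rho}\Xi^k$ are of orders $k+\frac12$ and $k-\frac32$, with values in $H^1(\Pi)$.
\item The boundary value $\lambda^{-1}\p_nm^k$ is of order $k-\frac12$.
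\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $k$. Equation \eqref{fluct} with index $k-2$ is a solvable Neumann problem in $y$. It gives $\psi^k$, of order $k-2$.

The forms $\mathcal D^j$ and $\mathcal Z^j$ contain at most $j$ derivatives in $\sigma$. Hence all the terms of \eqref{slayer2} other than $\mathcal D^0(\Xi^k,q)$ are of order $k-\frac32$. Their sum vanishes for $q=1$, by the choice of $\p_nm^{k-1}$ at the preceding step. Proposition \ref{sv}(iii) gives $\Xi^k$.

Next we take $q=1$ in \eqref{slayer2} with index $k+1$. Since $\mathcal D^0(\cdot,1)=0$, this defines $\lambda^{-1}\p_nm^k$ on $\p\omega$ in terms of known quantities, and it is of order $k-\frac12$. For $k=0$ it gives $\p_nm^0=0$. The trace of $z^k$ is known from \eqref{slayer1} with index $k-1$, and is also of order $k-\frac12$.

By \eqref{const}, equations \eqref{2D} and \eqref{mean} form the following system for $(z,m)=(z^k,m^k)$:
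\begin{gather*}
-\Delta z-\frac{1+\nu}{1-\nu}\nabla\dv z+\beta\nabla m=\dv G_1+G_2,\qquad c_0m+\beta\dv z-\lambda^{-1}\Delta m=G_3 .
\end{gather*}
The right-hand sides $G_i$ are known and of order $k$. The Dirichlet datum is $O(h^{-k})$ in $H^{1/2}(\p\omega)$. By \eqref{trh}, the Neumann datum defines a functional bounded by $Ch^{-k}(\|q\|+|\lambda|^{-1/2}\|\nabla q\|)$. The argument of Lemma \ref{stab} gives a unique solution, with
\[
\|z\|_{H^1}+\|m\|+|\lambda|^{-1/2}\|\nabla m\|\lesssim h^{-k}.
\]
In particular $\|m\|_{H^1}\lesssim h^{-k-1}$. Elliptic regularity, applied separately to the Lam\'e system and to the Neumann Laplacian, gives
\[
\|z\|_{H^{j+1}}\lesssim\|m\|_{H^j}+h^{-k-j},\qquad\|\nabla m\|_{H^{j+1}}\lesssim h^{-2}\big(\|m\|_{H^j}+\|z\|_{H^{j+1}}+h^{-k-j}\big).
\]
By induction on $j$, the functions $z$, $\nabla z$ and $m$ are of order $k$. So are $S^k$ and $v^k$, by \eqref{const} and \eqref{strain}.

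Finally, \eqref{slayer1} is a purely elastic problem for $\Psi^k$, with data of order $k+\frac12$. Proposition \ref{sv}(ii) gives $\Psi^k$ and the trace of $z^{k+1}$, both of order $k+\frac12$.
\end{proof}

\subsection{The error estimate}

\begin{proposition}\label{slowerr}
Let $\widetilde W_N$ be the sum \eqref{sum} of these terms, and let $(U,P)=W_s^\ep-\widetilde W_N$. For all $s\in\mathcal S$,
\[
\|e_\ep(U)\|+\|P\|+\|D_\ep P\|\lesssim\eta^{N+1}(1+|s|^{1/2})\|d\|_{M,s}.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{slowterms}, the term of index $k\ge0$ in \eqref{sum} is $O(\eta^k(1+\eta)^{3/2})$ in the norm on the left. The term of index $-1$ is $O(1)$.

If $|s|\ge1$, then $\eta=|s|^{1/2}$. Lemmas \ref{ineq}(i) and \ref{stab} show that $W_s^\ep$ is $O(|s|^{1/2})$ in this norm, so the triangle inequality suffices.

Let $|s|\le1$, so that $\eta\le1$ and $a=a'\ge1$. Suppose first that $N\ge2$. We follow the proof of Proposition \ref{fasterr}. The comparison with $S^{eq}$ gives an outer mechanical residual $O(\eta^{N+1})\|e_\ep(\vp)\|$. The outer residual of the mass equation is
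\[
\alpha\ep^{N+1}\int_\Omega q\dv U'^N-\sum_{k=N-1}^N\ep^k\int_\Omega\p_y\psi^{k+2}\p_yq+\ep^{-1}\int_\Gamma\Big(\ep^2\tilde g+\sum_{k=0}^N\ep^{k+1}\lambda^{-1}\p_nP^k\Big)q .
\]
Its first two terms are $O(\eta^{N-1})\|\Phi\|_Y$.

For the layers we use the expansion of Lemma \ref{edge}, with the weights $e^{\pm\delta\rho}$. By Lemma \ref{ineq}(ii) and the proof of \eqref{test},
\[
\ep\int_{\p\omega}\|e^{-\delta\rho}\chi\Phi\|^2_{H^1(\Pi)}\,d\sigma\lesssim\|\Phi\|_Y^2 .
\]
In each remainder, every $\sigma$-derivative comes with a factor $\ep$, and $\eta\le1$. After the cancellations given by \eqref{slayer1}, the mechanical equation retains a factor $\ep\cdot\ep^{N+1}$ times terms of order $N+\frac32$. These contribute $O(\eta^{N+3/2})\|\Phi\|_Y$. After the cancellations given by \eqref{slayer2}, which include the above integral over $\Gamma$, the mass equation retains a factor $\ep^{-1}\cdot\ep^{N+1}$ times terms of order $N-\frac12$. These contribute $O(\eta^{N-1/2})\|\Phi\|_Y$. The terms due to the cut-off contain a factor $e^{-C/\ep}$ with $C>0$. They are smaller than any power of $\ep$, and hence of $\eta$.

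Lemma \ref{stab} now bounds the error by $C\eta^{N-1}$. For any $N\ge0$ we apply this bound with $N+2$ in place of $N$. The two additional terms are $O(\eta^{N+1})$, and the result follows.
\end{proof}

\section{The first corrector of the deflection}\label{first}

We complete the proof of Theorem \ref{th3}. We work with the bending terms of Section \ref{fast}, which are the Laplace transforms multiplied by $s$.

Since $S^0\ez=0$, we have $v'^0=0$. Since also $S^1_{33}=0$, the right-hand side in Step 2 of Proposition \ref{fastterms} vanishes for $k=1$. Hence $\Delta^2z_3^1=0$. The condition $z_3^1=0$ on $\p\omega$ was imposed in the construction.

On $\Gamma$ we have $P_*^0=0$, by the assumption on the data. By \eqref{const} and \eqref{cell}, on $\Gamma$,
\[
v^0=N_s(y)\,\Delta z_3^0\,\ez,\qquad \p_yN_s=\frac{\nu}{1-\nu}\,y+\frac{\beta^2}{2c_0}\Theta_s,\qquad\av{N_s}=0 .
\]
Let $W_*=(\Psi_*,Q_*)$ and $R_*$ be given by Proposition \ref{sv}(i) with $G=0$ and $u=-N_s\ez$. Let $\ell(s)$ be the coefficient $\vartheta$ of $R_*$. It is bounded in $\mathcal S$ and depends only on $\nu,\alpha,\gamma$. Equations \eqref{layer} and \eqref{match2} with $k=0$ give $R^0=\Delta z_3^0\,R_*$. This proves \eqref{hinge}.

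\begin{lemma}
With $\mathsf D(s)$ as in \eqref{Ds},
\begin{equation}\label{ell}
\ell(s)=\frac1{\mathsf D(s)}\int_\Pi\big(Ae_\Pi(\Psi_*):e_\Pi(\Psi_*)+\gamma Q_*^2+s^{-1}\nabla_\Pi Q_*\cdot\nabla_\Pi Q_*\big).
\end{equation}
\end{lemma}

\begin{proof}
The form $\cB^-(W,(\vp,q))=\cB(W,(\vp,-q))$ is symmetric. Consider the state of pure bending
\[
W_b=\Big(\rho y\,n+\big(\tfrac12\rho^2+N_s(y)\big)\ez,\ \ \frac\beta{c_0}\Theta_s(y)\Big).
\]
It satisfies the homogeneous mass equation with zero flux. Its stress depends only on $y$, is diagonal in the frame $(-n,n^\perp,\ez)$ and has zero $33$ entry. Its first diagonal entry is $S_{nn}=-\frac{2y}{1-\nu}-\frac{\beta^2}{c_0}\Theta_s$, so $\int_IyS_{nn}\,dy=-\mathsf D(s)$. Since $-n\cdot\Psi_*(0,y)=-\ell y$,
\[
\cB^-(W_b,W_*)=\int_\Pi S_{nn}\,\p_\rho(-n\cdot\Psi_*)=\ell\int_IyS_{nn}\,dy=-\ell\,\mathsf D .
\]
The displacement of $W_b+W_*+(R_*,0)$ vanishes for $\rho=0$, so this pair is an admissible test function for $W_*$. Hence $\cB^-(W_*,W_*)=-\cB^-(W_*,W_b)=\ell\,\mathsf D$. Finally, $\cB(W_*,(0,Q_*))=0$, so $\cB^-(W_*,W_*)=\cB(W_*,W_*)$. This is the integral in \eqref{ell}.
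\end{proof}

Let $s>0$. All functions are then real and $\mathsf D(s)>0$. For $u\in H^1(I)$, let $\mathcal E(u)$ be the minimum of $\int_\Pi Ae_\Pi(\Psi):e_\Pi(\Psi)$ over all $\Psi$ with $\Psi(0,\cdot)=-u\ez$. This is a continuous quadratic form, and it vanishes only on constants. The field $\Psi_*+R_*$ is admissible for $u=N_s$, so \eqref{ell} gives
\begin{equation}\label{lower}
\ell(s)\mathsf D(s)\ge\mathcal E(N_s).
\end{equation}
The function $N_s$ is not constant, because $\beta\ne0$ and $\Theta_s$ is not linear. Hence $\ell(s)>0$.

It remains to compare the two limits. Let $\xi_0=\nu/(1-\nu)$ and $\xi_\infty=\xi_0+\beta^2/(2c_0)$. In $L^2(I)$ we have $\Theta_s\to0$ as $s\to0$ and $\Theta_s\to y$ as $s\to\infty$. Therefore $\p_yN_s\to\xi y$ and $\mathsf D(s)\to\frac43(1+\xi)$, with $\xi=\xi_0$ and $\xi=\xi_\infty$ respectively.

As $s\to0$, the equation $\cB(W_*,(0,Q_*))=0$ and Poincar\'e's inequality give $\|Q_*\|_{H^1(\Pi)}=O(s)$. Let $\Psi_0$ be the minimizer for $\mathcal E(N_s)$. Testing the equations for $W_*$ and for $\Psi_0$ with $\Psi_*+R_*-\Psi_0$ gives $\|e_\Pi(\Psi_*-\Psi_0)\|=O(s)$. So \eqref{lower} is an equality up to $O(s)$. We conclude that
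\[
\lim_{s\to0+}\ell(s)=\frac34\,\frac{\xi_0^2}{1+\xi_0}\,\mathcal E(y^2/2),\qquad\liminf_{s\to+\infty}\ell(s)\ge\frac34\,\frac{\xi_\infty^2}{1+\xi_\infty}\,\mathcal E(y^2/2).
\]
The function $\xi^2/(1+\xi)$ is strictly increasing for $\xi\ge0$. This completes the proof of Theorem \ref{th3}.\qed

\section{Appendix: The Korn and divergence inequalities}

\begin{proof}[Proof of Lemma \ref{ineq}]
(i) The 3D strain of $u=(\ep\vp',\ep^2\vp_3)$ on $\Omega$ has the entries of $e_\ep(\vp)$, multiplied by $1$, $\ep$ or $\ep^2$. Korn's inequality on the fixed domain $\Omega$ bounds $\|u\|_{H^1}$ by $C\|e_\ep(\vp)\|$. Every entry of $\ep D_\ep\vp$, other than $\ep\p_y\vp_3$, is a derivative of $u$ multiplied by $1$ or $\ep$. The remaining entry is part of $\ep e_\ep(\vp)$.

(ii) Extend $\vp$ by zero and use the variable $X=x/\ep$. The planar Korn inequality on each level $y$ controls $\nabla_X\vp'$, and $\p_y\vp_3$ is an entry of the strain. On the product of a unit square with $I$, Korn's inequality controls the gradient minus the mean of its skew part. For $j=1,2$, the functions $\p_y\vp_j$ and $\p_{X_j}\vp_3$ are odd in $y$, so the corresponding entries of this mean vanish. Summation over the squares gives the result.

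(iii) We use Bogovskii's theorem \cite[Lemma III.3.1]{Gal}. If a bounded domain $O$ is star-shaped with respect to a ball, then every $q\in L^2(O)$ with zero mean is the divergence of some $\vp\in H^1_0(O)$ with $\|\nabla\vp\|\le C\|q\|$. The constant depends only on the ratio of the diameter of $O$ to the radius of the ball.

Extend $q$ to $1<y<3$ by $q(X,y)=-q(X,2-y)$, so that it has zero mean on each vertical segment. Let $\{X_i\}$ be a maximal $1$-separated subset of $\omega/\ep$, and let $O_i=B(X_i,2)\cap(\omega/\ep)$. Partition $\omega/\ep$ into measurable sets $T_i\subset O_i$. For small $\ep$, the boundary of $\omega/\ep$ is, in each of these discs, empty or a graph with a small Lipschitz constant. So each $O_i\times(-1,3)$ is star-shaped with respect to a ball of fixed radius. Apply Bogovskii's theorem to $q1_{T_i}$ in $O_i\times(-1,3)$, add the solutions, and restrict the sum to $y\in I$. The sets $O_i$ have bounded overlap, which gives (iii).

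For the half-strip, use the rectangles $(j,j+1)\times(-1,3)$. If $q$ has a definite parity, take the part of $\vp$ with the corresponding parity.
\end{proof}

\end{document}
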